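\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\oo}{\mathfrak o}\newcommand{\mm}{\mathfrak m}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the normality and the prime ideals of fourth secant varieties of Segre embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety of three-way tensors of border rank at most $4$. First, we prove that it is normal in every format. Combined with a theorem of Jagie{\l}{\l}a and Jelisiejew on its normalization, this shows that it is Cohen--Macaulay with rational singularities, and that the salmon variety $\sigma_4(\PP^3\times\PP^3\times\PP^3)$ is arithmetically Gorenstein. Second, we prove the ideal-theoretic salmon conjecture in all formats $3\times m\times n$: the prime ideal is generated by the known equations of degrees $5$, $6$ and $9$. The format $4\times4\times4$ remains open, but any further generator there must have degree at most $21$ and be indexed by three partitions with four rows each.
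\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. For vector spaces $A,B,C$ of dimensions $l,m,n$, let $X_{l,m,n}\subset A\otimes B\otimes C$ be the closure of the set of tensors $\sum_{i=1}^4a_i\otimes b_i\otimes c_i$. It is the cone over the $4$-secant variety of the Segre embedding of $\PP A\times\PP B\times\PP C$.

Allman's ``Salmon problem'' \cite{All} asks for the prime ideal of $X_{4,4,4}$. Three families of equations are known from work of Strassen and of Landsberg and Manivel \cite{Str,LM}. Up to permuting the factors, they are the modules
\[
M_5=S_{311}\otimes S_{2111}\otimes S_{2111},\quad
M_6=S_{222}\otimes S_{222}\otimes S_{3111},\quad
M_9=S_{333}\otimes S_{333}\otimes S_{333}.
\]
The \emph{salmon conjecture} says that they generate the ideal. They are known to define $X_{4,4,4}$ as a set \cite{Fr,BO,FG}. The prime ideal is known for $X_{2,m,n}$ \cite{LW}. It is also known for $X_{3,3,n}$, by a computer calculation of Oeding \cite{Oe} confirming numerical results of \cite{DH}. Furukawa and Han \cite{FH} solved the symmetric version of the problem and found an arithmetically Gorenstein variety.

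Oeding \cite{Oe} also asked whether $X_{3,4,4}$ and $X_{4,4,4}$ are Cohen--Macaulay. The closest result is due to Jagie{\l}{\l}a and Jelisiejew \cite{JJ2}: the \emph{normalization} of $\PP X_{4,4,4}$ has rational singularities and is arithmetically Gorenstein, with canonical sheaf $\cO(-16)$. Our first theorem shows that no normalization is needed.

\begin{theorem}\label{main1}
For all $l,m,n$, the variety $X_{l,m,n}$ is normal. It is Cohen--Macaulay and has rational singularities. The coordinate ring of $X_{4,4,4}$ is Gorenstein, of codimension $24$ and $a$-invariant $-16$.
\end{theorem}

Note that $X_{4,4,4}$ is the orbit closure of the unit tensor of size $4$. In every size at least $5$, that orbit closure is not normal \cite[Corollary 7.2]{BI}.

Our second theorem determines the ideal when one factor has dimension $3$. All three families of equations occur in this case.

\begin{theorem}\label{main2}
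For all $m,n$, the prime ideal of $X_{3,m,n}$ is generated by the $5$-minors of the flattenings, together with $M_5,M_6,M_9$ and their permutations.
\end{theorem}

We do not prove the conjecture for $X_{4,4,4}$. The two theorems restrict what may be missing.

\begin{corollary}\label{cor1}
If $S_\lambda A^*\otimes S_\mu B^*\otimes S_\nu C^*$ is a module of minimal generators of $I(X_{4,4,4})$ beyond the conjectured ones, then $\lambda,\mu,\nu$ all have four rows, and $|\lambda|\le21$.
\end{corollary}

For the phylogenetic models behind the Salmon problem we obtain the following.

\begin{corollary}\label{cor2}
The cone over the variety of the four-state general Markov model on any trivalent tree is normal and Cohen--Macaulay, with rational singularities.
\end{corollary}

Both theorems are reduced to interpolation problems for functions of the four summands. We solve these with multiplier ideals, in the spirit of Skoda's division theorem \cite[Chapter 9]{Laz}. To estimate valuations, we write a degenerating tensor as a restriction of one with a concise limit. This idea is due to Buczy\'nski and is developed in \cite{JJ2}.

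Section~\ref{s2} states the estimate and the interpolation lemma. Section~\ref{s3} treats the format $3\times3\times4$ and proves Theorem~\ref{main1}. Section~\ref{s4} proves Theorem~\ref{main2}. The estimate is verified in Appendix~\ref{app}.

\section{Valuations and interpolation}\label{s2}

Let $\dim B=\dim C=4$ and $\dim A\in\{3,4\}$. Put $V=A\otimes B\otimes C$, $S=\CC[V]$ and $\mm=V^*S$. Let $X\subset V$ be our variety, $I$ its ideal, and $R=S/I$. Functions on a smaller format are viewed as functions on a larger one by coordinate projection.

We parametrize $X$ by $T=\sum a_i\otimes b_i\otimes c_i$ on $\cP=A^4\times B^4\times C^4$, and regard $a,b,c$ as matrices with four columns. Let $\cP^\circ=\{\det b\det c\ne0\}$. Let $\Gamma$ be the group generated by $\mathfrak S_4$ and by the rescalings of columns that preserve each summand.

A vector has \emph{type} $\mu$ for $\GL(B)$ if it lies in the isotypic component of $S_\mu B^*$. We use $\lambda,\nu$ in the same way for $A,C$. A regular function on $\cP^\circ$ of type $\mu$ with $\mu_4\ge0$ is polynomial in $b$ and divisible by $(\det b)^{\mu_4}$.

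A tensor is \emph{concise} if its three flattenings are injective. We use the following fact from \cite[Theorem 1.3]{JJ1}:
\begin{equation}\label{slice}
\text{every concise tensor in $X_{4,4,4}$ has an invertible slice along some factor.}
\end{equation}

\subsection{The boundary}
Normalize the first coordinates of the $b_i$ and $c_i$ to be $1$. Let $K$ be the field generated by the remaining coordinates of $a,b,c$, and let $\Omega$ be the wedge product of their differentials. The field $K$ is finite over $\CC(X)$.

By a \emph{valuation} we mean a divisorial valuation $v$ of $K$ at which $T$ is integral. Its ring is $\oo$, with uniformizer $t$. Let $\Lambda_a\subset K^4$ be the $\oo$-span of the rows of $a$. For $J\subset\{1,2,3,4\}$, let $|J|_a=|J|_{\Lambda_a}$ be the least valuation of a maximal minor of $(a_j)_{j\in J}$. The same notation applies to $b$ and $c$.

The valuation $v_{12}$ describes the collision of two summands. It is the order in $t$ in the coordinates given by
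\[
b_2-b_1=t(0,1,b''),\qquad c_2-c_1=t(0,c''),\qquad a_1=a''/t,\qquad a_1+a_2=a'''.
\]
The transposition $(12)$ sends $t$ to $-t$ and acts trivially on the residue field. So functions fixed by it have even order. Define $v_{ij}$ by symmetry. At $v_{ij}$ we have $\Lambda_b=\Lambda_c=\{\xi\in\oo^4:\xi_i\equiv\xi_j\}$. Moreover $|J|_b=|J|_c=1$ if $J\supset\{i,j\}$, and $|J|_a=-1$ if $J$ meets $\{i,j\}$. All other values are $0$.

Call a tensor-valued function on $\cP^\circ$ \emph{admissible} if it is regular, $\Gamma$-invariant and integral at $v_{12}$.

\begin{lemma}\label{boundary}
Let $\dim A=4$, and let $\widetilde X=\operatorname{Spec}\widetilde R$ be the normalization of $X$. An admissible function is regular on the part of $\widetilde X$ lying over concise tensors. The ring $\widetilde R$ consists of the admissible polynomials.
\end{lemma}
\begin{proof}
Let $U\subset X$ consist of the tensors having, along some factor, two slices $Q,QZ$ with $Q$ invertible and $Z$ nonderogatory. The other two slices are $Q$ times arbitrary polynomials in $Z$, so $U$ is smooth. The complement of the open orbit in $U$ consists of four divisors. One is the center of $v_{12}$. The others are dominated by the divisors $\det a=0$, $\det b=0$, $\det c=0$ of $\cP$. It therefore suffices to show that $X\setminus U$ has codimension at least $2$ in the $40$-dimensional variety $X$.

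Each of the three non-concise loci is irreducible and meets $U$. By \eqref{slice}, it remains to show that commuting triples of $4\times4$ matrices with no nonderogatory combination have dimension at most $22$.

Nilpotent commuting triples of size $2,3,4$ have dimension at most $4,10,19$. Indeed, take the first matrix in a nonzero nilpotent orbit, and the other two in the irreducible nilpotent cone of its centralizer. This gives the stated bounds, except that Jordan types $(2,2)$ and $(2,1,1)$ give $20$. In those two cases, general elements of the cone do not commute. Hence triples with generalized eigenspaces of dimensions $(4)$, $(3,1)$ or $(2,2)$ have dimension at most $22$. For $(2,1,1)$ the block of size $2$ must be scalar, which gives dimension $19$.
\end{proof}

\begin{lemma}\label{matrix}
Let $h$ be a $\Gamma$-invariant rational function with values in $B^*\otimes C^*$, and put $h_{ij}=h(b_i,c_j)$. If all $h_{ij}$ are integral at $v_{12}$ and $h_{12}\equiv h_{11}\pmod t$, then $h$ is integral at $v_{12}$. The same holds for $C^*\otimes C^*$.
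\end{lemma}
\begin{proof}
By invariance, the first two rows of $(h_{ij})$ agree modulo $t$, and so do the first two columns. The function $h_{11}+h_{22}-h_{12}-h_{21}$ has even order, so it is divisible by $t^2$. These conditions say that $(h_{ij})\in\Lambda_b\otimes\Lambda_c$.
\end{proof}

\subsection{The concise model and the main estimate}
We multiply elements of $K^4$ coordinatewise, and take dual lattices for the standard pairing. For a valuation $v$, put
\[
\Lambda_{b'}=(\Lambda_a\Lambda_c)^*,\qquad
\Lambda_{c'}=(\Lambda_a\Lambda_{b'})^*,\qquad
\Lambda_{a'}=(\Lambda_{b'}\Lambda_{c'})^*,
\]
and choose $4\times4$ matrices $a',b',c'$ with these row lattices. They contain $\Lambda_a,\Lambda_b,\Lambda_c$ respectively, and each is dual to the product of the other two. So $T'=\sum a_i'\otimes b_i'\otimes c_i'$ is integral with concise reduction, and $T=GT'$ for a triple $G=(G_a,G_b,G_c)$ of integral matrices. Put
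\[
g_b(J)=|J|_b-|J|_{b'}\ge0,\qquad g_b=g_b(1234)=v(\det G_b),
\]
and similarly for $a,c$. Since $\Lambda_{a'}\Lambda_{c'}=\Lambda_a\Lambda_c$, we have
\begin{equation}\label{single}
g_a(i)=g_c(i)=0\qquad(1\le i\le4).
\end{equation}

\begin{lemma}\label{bound}
Let $\tau$ be admissible with values in $(C^*)^{\otimes k}$, of types $\mu,\nu$ with $\mu_4,\nu_4\ge0$. Put $N=\mu_4g_b+\nu_4g_c$. Then the array $(\tau(c_{i_1},\dots,c_{i_k}))$ lies in $t^N\Lambda_{c'}^{\otimes k}$. If $k=0$, the derivatives of $\tau$ with respect to $a_1,\dots,a_4$ in a fixed direction form a vector in $t^N\Lambda_{b'}\Lambda_{c'}$.
\end{lemma}
\begin{proof}
As a function of $G$, the tensor $\tau(GT')\circ G_c^{\otimes k}$ is a polynomial divisible by $(\det G_b)^{\mu_4}(\det G_c)^{\nu_4}$. Its coefficients are admissible functions of $T'$, so they are integral by Lemma~\ref{boundary}. For the last claim, differentiate in $G_a$ and use $\Lambda_{a'}^*=\Lambda_{b'}\Lambda_{c'}$.
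\end{proof}

If $\dim A=4$, let $\ld(v)=1+\ord_v\Omega$ be the log discrepancy. If $\dim A=3$, we set
\[
|1234|_a:=|1234|_{a'},\qquad \ld(v):=1+\ord_v\Omega+|1234|_{a'}.
\]
In both cases $\ld(v_{ij})=2$. Define two weights:
\begin{align*}
\eps_0={}&\tfrac12\bigl(|1234|_a+|3|_a+|4|_a\bigr)+\tfrac34\bigl(|123|_a+|124|_a\bigr)
+\sum_{z=b,c}\bigl(\tfrac32|1234|_z+\tfrac14|123|_z+\tfrac14|124|_z\bigr),\\
\eps={}&|1234|_a+\sum_{i=1,2}\Bigl(|i|_a+\tfrac13\bigl(|i3|_a+|i4|_a+|i34|_a\bigr)\Bigr)\\
&+\tfrac53|1234|_b+\tfrac23\bigl(|123|_b+|124|_b\bigr)+\tfrac73|1234|_c+\tfrac23|12|_c.
\end{align*}
The weight $\eps_0$ equals $2$ at $v_{12}$, $0$ at $v_{34}$, and $1$ at the other $v_{ij}$. The weight $\eps$ equals $1$ at every $v_{ij}$.

\begin{proposition}\label{estimate}
Every valuation satisfies
\begin{align*}
\eps_0+g_b(1)&<\ld+g_b+g_c+|12|_c-|1|_c-|2|_c&&\text{if }\dim A=4,\\
\eps+g_c(12)&<\ld+g_b+2g_c&&\text{if }\dim A=3.
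\end{align*}
\end{proposition}

This is proved in Appendix~\ref{app}. We apply it through the following form of Kawamata--Viehweg vanishing.

\begin{lemma}\label{glue}
Let $Y$ be projective and generically finite over an affine variety. Let $\ld$ denote the log discrepancy of a fixed rational top form. Let $W(v)$ be a nonnegative rational combination of functions $\min_{s\in\Sigma}v(s)$, with $\Sigma\subset\CC(Y)^\times$ finite. Suppose that $Y=\bigcup U_i$ is an open cover and that $\psi_i\in\CC(Y)$ satisfy
\[
v(\psi_i-\psi_j)+\ld(v)>W(v)
\]
for all divisorial $v$ centered on $U_i\cap U_j$. Then there is $\psi\in\CC(Y)$ with $v(\psi-\psi_i)+\ld(v)>W(v)$ for all divisorial $v$ centered on $U_i$.
\end{lemma}
\begin{proof}
On a log resolution $Y'$, the function $W$ defines a divisor with $-W$ nef. The inequalities define the sheaf $\cO(K_{Y'}-\lfloor W\rfloor)$. Its $H^1$ vanishes by the relative Kawamata--Viehweg theorem, since the map to the affine base is generically finite. So the cocycle $(\psi_i-\psi_j)$ is a coboundary.
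\end{proof}

We use models over $X$ on which the $a_i$ and $c_i$ define morphisms to projective spaces. A formula with denominator $\gamma(c_1)$, where $\gamma$ is a coordinate, is used on the open set where $v(\gamma(c_1))=|1|_c$, and likewise for $a_i$. When $\dim A=3$, the term $|1234|_a$ occurs once in both $W$ and $\ld$, and cancels.

All our inequalities are invariant under the rescalings in $\Gamma$. At a divisor coming from $\cP^\circ$, we may rescale so that $b,c\in\GL_4(\oo)$; then $\ld=1$ and $W\ge0$. Thus \emph{the functions produced below by Lemma~\ref{glue} are regular on $\cP^\circ$}, and only the $v_{ij}$ need attention.

\section{Normality of $X_{4,4,4}$}\label{s3}

\subsection{The format $3\times3\times4$}\label{small}
Let $\bA,\bB,\bC$ be the spaces of linear forms on factors of dimensions $3,3,4$, and let $S'=\operatorname{Sym}(\bA\otimes\bB\otimes\bC)$. Following Friedland \cite{Fr}, say that $L:\bA\to\bB$ \emph{symmetrizes} $T$ if $T$ annihilates all $\alpha\otimes L\alpha'-\alpha'\otimes L\alpha$. For general $T\in X_{3,3,4}$, this means that $L^tb_i$ is proportional to $a_i$ for all $i$. So $L$ exists and is unique up to a scalar.

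On $\PP^8=\PP\Hom(\bA,\bB)$, the resulting map $\bigwedge^2\bA(-1)\to\bA\otimes\bB$ drops rank along the rank one locus $\Sigma=\PP^2\times\PP^2$. On $\Sigma$, put $\bA_2=\ker L$, $y=\bA/\bA_2$ and $x=\operatorname{im}L$. The kernel of the map is the line $\bigwedge^2\bA_2(-1)$.

Let $\pi$ be the blow-up of $\Sigma$, with exceptional divisor $E$. In the local form $L=\operatorname{diag}(1,L')$, the image of that line has the four entries of $L'$ as coefficients. So allowing a simple pole along $E$ in this direction gives a subbundle $\Xi\subset\bA\otimes\bB$ of rank $3$. The total space $Z$ of $(\Xi\otimes\bC)^\perp$ has dimension $32$ and is a resolution of $X_{3,3,4}$.

By \cite[Theorem 5.1.2]{We}, there is a minimal complex $F^{(k)}_\bullet$ with $H_{-j}=H^j(Z,\cO(-k))$ and
\[
F^{(k)}_i=\bigoplus_{\gamma\subset(4,4,4)}H^{|\gamma|-i}\bigl(S_\gamma\Xi(-k)\bigr)\otimes S_{\gamma'}\bC\otimes S'(-|\gamma|).
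\]
Locally $S_\gamma\Xi$ is a sum of bundles $\cO(wE)$ with $0\le w\le\gamma_1$. As $\Sigma$ has codimension $4$, the direct image of $S_\gamma\Xi(-k)$ is $S_\gamma(\bigwedge^2\bA)(-|\gamma|-k)$. The only higher direct image is $R^3\pi_*$, for $\gamma_1=4$. On $\Sigma$ we have $\cO(-1)=xy^{-1}$, and the normal bundle has determinant $(\det\bA)^{-2}(\det\bB)^2x^{-6}y^6$. Hence
\[
R^3\pi_*S_\gamma\Xi(-k)=(\det\bA\otimes\det\bB)^2\otimes x^{e-2+k}y^{-2-k}\otimes S_{\gamma_2,\gamma_3}\bA_2,\qquad e=\gamma_2+\gamma_3.
\]
We now apply Bott's theorem.

\smallskip
\emph{The case $k=0$.} The space $\PP^8$ contributes $S'$ in position $0$, and terms of degree $i+8$ in positions $i\ge1$. The locus $\Sigma$ contributes only if $\gamma_3\ge1$ and either $e=2$ or $e\ge5$. The first case gives $M_6$ in position $1$, and the second gives positions $e-3\ge2$. So $F_0^{(0)}=S'$, and $X_{3,3,4}$ is normal.

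The generators of degree $9$ have $\bB$-type $(3,3,3)$. By symmetry they also have $\bA$-type $(3,3,3)$, which forces $\gamma=(3,3,3)$. This recovers Oeding's theorem that $M_6$ and $M_9$ generate $I(X_{3,3,4})$.

\smallskip
\emph{The case $k=1$.} The space $\PP^8$ contributes in degree $i+8$ for $i\ge0$. The locus $\Sigma$ contributes in position $e-1$ for $e=0,1$, and in position $e-3$ for $e\ge4$, always in degree $e+4$. Up to determinants, we get
\begin{equation}\label{complex}
F^{(1)}_{-1}=\bB^*\otimes S'(-4),\qquad F^{(1)}_0=\bigl(\bA\otimes\bC\otimes S'(-5)\bigr)\oplus\bigl(F'\otimes S'(-8)\bigr),
\end{equation}
where $\operatorname{SL}(\bB)$ acts trivially on $F'$. There are no lower terms, and $F_1^{(1)}$ is generated in degrees at most $9$. This will be used in \S\ref{rowone}.

\subsection{Proof of Theorem~\ref{main1} and Corollary~\ref{cor2}}
\begin{proof}[Proof of Theorem~\ref{main1}]
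Let $\dim A=4$, and let $f\in\widetilde R$ be a highest weight vector of degree $d$ and type $(\lambda,\mu,\nu)$. We show that $f\in R$ by induction on $d$.

If $\lambda_4=\mu_4=0$, then $f$ depends only on the first three rows of $a$ and $b$. A general tensor in $X_{3,3,4}$ has a unique decomposition by Kruskal's criterion. So $f$ is a rational function on $X_{3,3,4}$, integral over its coordinate ring, and \S\ref{small} gives $f\in R$.

After permuting the factors, we may therefore assume $\mu_4,\nu_4\ge1$. Fix a direction in $A$, and let $u_i$ be the derivative of $f$ with respect to $a_i$ in that direction. Consider the local functions
\[
\psi_\gamma=u_1\,\gamma(c_2)/\gamma(c_1).
\]
By Lemma~\ref{bound}, their differences have valuation at least
\[
v(u_1)+|12|_c-2|1|_c\ \ge\ g_b+g_c+|1|_{b'}+|12|_c-|1|_c.
\]
By Proposition~\ref{estimate}, Lemma~\ref{glue} applies with $W=\eps_0+|1|_b+|2|_c$. The resulting $\psi$ is congruent to $u_1$ at $v_{12}$, has at most a simple pole at $v_{34}$, and is integral at the other $v_{ij}$. Averaging over $(34)$ removes the pole.

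Define $h$ by $h(b_i,c_i)=u_i$ and $h(b_{\sigma1},c_{\sigma2})=\sigma\psi$ for $\sigma\in\mathfrak S_4$. It is admissible by Lemma~\ref{matrix}. Letting the direction run over a basis of $A$, we get an admissible $V^*$-valued function $h$ with $\langle h,T\rangle=d\cdot f$.

Project $h$ to its component of types $\mu,\nu$. The types of its coefficients are obtained from $\mu,\nu$ by removing one box each, so they are polynomials. By Lemma~\ref{boundary}, $f\in V^*\widetilde R_{d-1}\subset R$.

Thus $X_{4,4,4}$ is normal. By the theorem of \cite{JJ2} quoted in the introduction, $R$ is Gorenstein with $a$-invariant $-16$ and has rational singularities off the vertex. Since the $a$-invariant is negative, the vertex is a rational singularity too.

For $l,m,n\ge4$, the bundle with fiber $X_{4,4,4}$ over the product of the three Grassmannians of $4$-planes maps properly and birationally onto $X_{l,m,n}$. By Bott's theorem, its structure sheaf has no higher cohomology, and all its global functions come from the ambient space. So $X_{l,m,n}$ is normal with rational singularities. The rings of smaller formats are direct summands, and Boutot's theorem \cite{Bo} applies.
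\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The cone is obtained by placing $X_{4,4,4}$ at each internal vertex and contracting along the internal edges \cite{AR}. By the first fundamental theorem of invariant theory, it is the quotient of a product of copies of $X_{4,4,4}$ by one $\GL_4$ for each internal edge. Apply Theorem~\ref{main1} and \cite{Bo}.
\end{proof}

\section{Equations of $X_{3,4,4}$}\label{s4}

In this section $\dim A=3$. By Theorem~\ref{main1}, the ring $R$ consists of all admissible polynomials.

\subsection{Partitions with a long fourth row}
The following proposition is the main step.

\begin{proposition}\label{skew}
Let $\tau$ be a bilinear form on $A\otimes C$ with coefficients in $R$, of types $\kappa$ for $\GL(B)$ and $\nu$ for $\GL(C)$, where $\kappa_4\ge1$ and $\nu_4\ge2$. Suppose that $\tau(a_k\otimes c_k,a_l\otimes c_l)=0$ for all $k,l$. Then there is a skew-symmetric form $\omega$ with coefficients in $R$ such that
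\[
\omega(\,\cdot\,,a_l\otimes c_l)=\tau(\,\cdot\,,a_l\otimes c_l)\qquad(1\le l\le4).
\]
\end{proposition}
\begin{proof}
Write $\tau_{kl}$ for the form $\tau(\cdot\otimes c_k,\cdot\otimes c_l)$ on $A$, and put $N=g_b+2g_c$. Let $\eps_1$ be the average of $\eps$ over the permutations fixing $1$. By Proposition~\ref{estimate}, $\eps_1<\ld+N$.

\smallskip
\emph{Step 1: the diagonal entries.} The covector $u=\tau_{11}(\cdot,a_1)$ vanishes at $a_1$. The local skew forms $\eta^\alpha=u\wedge\alpha/\alpha(a_1)$ satisfy $\eta^\alpha(\cdot,a_1)=u$. By Lemma~\ref{bound}, they have valuation at least $2|1|_c+N$.

Their differences are multiples of $\det(a_1,\cdot,\cdot)$. Apply Lemma~\ref{glue} to the multipliers, with $W=\eps_1-|1|_a+2|1|_c$, and average over the permutations fixing $1$. We get a skew form $\eta_{11}$ with
\begin{equation}\label{eta}
\eta_{11}(\cdot,a_1)=u,\qquad v(\eta_{11})+\ld(v)>\eps_1+2|1|_c\quad\text{for all }v.
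\end{equation}
In particular, $\eta_{11}$ is integral at every $v_{ij}$.

\smallskip
\emph{Step 2: extension to a tensor.} By \eqref{eta}, Lemma~\ref{glue} applies to the coefficients of the local forms $\eta_{11}\gamma(c_2)/\gamma(c_1)$, with $W=\eps_1+|12|_c$. It gives a skew form $\eta_{12}$ that is integral at all $v_{ij}$ and congruent to $\eta_{11}$ at $v_{12}$. These properties survive averaging over $(12)$ and $(34)$.

Define all $\eta_{kl}$ by symmetry. By Lemma~\ref{matrix}, they are the entries of an admissible tensor $\eta$ with values in $\bigwedge^2A^*\otimes S^2C^*$. Project $\eta$ to types $\kappa,\nu$, and put $u_{kl}=(\tau-\eta)_{kl}(\cdot,a_l)$. Then
\[
u_{kk}=0,\qquad u_{12}(a_1)=-u_{21}(a_2).
\]
A vector of $\Lambda_{c'}$ whose second entry is zero has first entry of valuation at least $|12|_{c'}-|2|_{c'}$. So Lemma~\ref{bound} gives
\[
v(u_{12})\ge|2|_a+|12|_{c'}+N,\qquad v(u_{21})\ge|1|_a+|12|_{c'}+N.
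\]

\smallskip
\emph{Step 3: the remaining entries.} We seek a bilinear form $\psi$ on $A$ with
\begin{equation}\label{cross}
\psi(\cdot,a_2)=u_{12},\qquad\psi(a_1,\cdot)=-u_{21}.
\end{equation}
With $\rho=\alpha/\alpha(a_1)$ and $\rho'=\alpha'/\alpha'(a_2)$, the forms
\[
u_{12}\otimes\rho'-\rho\otimes u_{21}-u_{12}(a_1)\,\rho\otimes\rho'
\]
are local solutions of valuation at least $|12|_{c'}+N$. Regard them as functions of two new vectors $y,y'\in A$. We work over $X\times A\times A$, with the top form $\Omega\wedge dy\wedge dy'$. Let $W$ be obtained from $\eps+|12|_c$ by replacing the sum over $i=1,2$ in $\eps$ with
\[
\tfrac23\bigl(|1y|+|13y|+|14y|\bigr)+\tfrac23\bigl(|2y'|+|23y'|+|24y'|\bigr).
\]
Here, for example, $|13y|$ is the valuation of $\det(a_1,a_3,y)$.

We check the hypothesis of Lemma~\ref{glue} at a valuation $w$ with restriction $v$ to $K$. Take coordinates for $y$ adapted to the flag spanned by $a_1,a_3$, or to that spanned by $a_1,a_4$. Alternatively, use $\det(a_1,a_3,y)$ and $\det(a_1,a_4,y)$ as two coordinates, with Jacobian of valuation $|1|_a+|134|_a$. By \eqref{basic} below, $y$ contributes to $\ld(w)-\ld(v)$ at least each of
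\[
|1y|+|13y|-|1|_a-|13|_a,\quad
|1y|+|14y|-|1|_a-|14|_a,\quad
|13y|+|14y|-|1|_a-|134|_a.
\]
Averaging these, and doing the same for $y'$, gives
\[
\ld(w)-W(w)\ge\ld(v)-\eps(v)-|12|_c.
\]
If $v$ is nontrivial, the hypothesis follows from Proposition~\ref{estimate}.

If $v$ is trivial, we have $\ld(w)\ge W(w)$, and differences of local solutions have valuation at least $|1y|+|2y'|$. This suffices unless $|1y|=|2y'|=0$. In that case at most one determinant involving $y$, and one involving $y'$, has positive valuation. Hence $W\le\frac23\ld$.

Lemma~\ref{glue} now gives a polynomial in $y,y'$. Let $\psi$ be its bilinear part. The loci $y\in\langle a_1\rangle$ and $y'\in\langle a_2\rangle$ have codimension $2$, and $W=2$ along each. So $\psi$ agrees there with the local solutions, and \eqref{cross} holds.

For general $y,y'$, the weight $W$ is $2$ at $v_{12}$, $\frac13$ at $v_{34}$, and $1$ at the other $v_{ij}$. After averaging over $(34)$, the form $\psi$ is therefore integral at all $v_{ij}$ and vanishes at $v_{12}$. Averaging with $-(12)\psi^t$ preserves these properties and \eqref{cross}.

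Put $\omega'_{kk}=0$ and $\omega'_{\sigma1,\sigma2}=\sigma\psi$. This defines a skew form $\omega'$ on $A\otimes C$, admissible by Lemma~\ref{matrix}. Let $\omega$ be the component of $\eta+\omega'$ of types $\kappa,\nu$. It has the required contractions. Since $\nu_4\ge2$, its coefficients are polynomials, so they lie in $R$.
\end{proof}

\begin{proposition}\label{long}
Let $f\in I$ have types $\mu,\nu$ with $\mu_4,\nu_4\ge2$ and $\mu\ne(2,2,2,2)$. Then $f\in\mm I$.
\end{proposition}
\begin{proof}
Choose $\kappa$ with $\kappa_4\ge1$ such that $\mu/\kappa$ is a horizontal strip of size $2$. Take the part of the Hessian of $f$ in $S^2B^*\otimes S^2(A\otimes C)^*\otimes S$, and project its coefficients to type $\kappa$. Call the result $H$.

We claim that $H(T,T)$ is a nonzero multiple of $f$. The ring $S$ is multiplicity-free for $\GL(B)\times\GL(A\otimes C)$. The map $f\mapsto H(T,T)$ is, up to a constant, multiplication of the components of types $(2)$ and $\kappa$, preceded by its adjoint. This multiplication reaches type $\mu$: apply Pieri's identity for $s_{(2)}s_\kappa$ to the matrix $TU^t$, with $T,U$ generic of size $4\times12$. The claim follows.

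The linear space $B\otimes\langle a_k\otimes c_k\rangle_k$ contains $T$ and lies in $X$. So each $S^2B^*$-coefficient of $H$ satisfies the hypothesis of Proposition~\ref{skew}. We obtain $\omega\in\bigwedge^2V^*\otimes S$ with $H(\cdot,T)\equiv\omega(\cdot,T)$ modulo $I$. Contracting with $T$ once more gives $H(T,T)\in\mm I$.
\end{proof}

\subsection{Partitions with a fourth row of length one}\label{rowone}

\begin{proposition}\label{short}
Every $f\in I$ of type $\mu$ with $\mu_4=1$ lies in the ideal generated by $I_{\le6}$.
\end{proposition}
\begin{proof}
We may assume that $f$ is a highest weight vector for $\GL(B)$. Let $S'\subset S$ be generated by the first three $B$-slices. Then $f$ is an $S'$-linear combination of the $4$-minors of the $B$-flattening. Let $M\subset R$ be the $S'$-module generated by these minors. It consists of the elements of $R$ of the form $s\det b$, with $s$ independent of the last row of $b$. It suffices to show that $\Tor_1^{S'}(M,\CC)$ lives in degrees at most $6$.

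In the notation of \S\ref{small}, $N=H^0(Z,\cO(-1))$ is the module of symmetrizers with coefficients in $\CC[X_{3,3,4}]$. Write brackets for $3$-minors in the first three rows. A symmetrizer on $\cP$ is given by
\[
L^ty=\sum_{(i,j,k)}a_i\,[4jk]_a\,[yjk]_b\,[4ki]_b\,[4ij]_b,
\]
summed over the cyclic permutations of $(1,2,3)$. It has degree $1$ in each $a_i$ and degree $2$ in each $b_i$. With a hat denoting an omitted column, $L^tb_i=\pm a_i[\hat\imath]_a\prod_{j\ne i}[\hat\jmath]_b$.

Hence the entries of $L$ are coprime and $v_{ij}(L)=0$. Each transposition preserves $L$ up to sign, so it fixes $L$. It follows that $N$ starts in degree at least $8$. It also follows that $s\det b\mapsto s(\det c)L$ identifies $M$ with the sum $N^+\subset N$ of the components with $\nu_4\ge1$. This map raises degrees by $4$.

Since $N_5=0$, the first summand of $F_0^{(1)}$ in \eqref{complex} maps to $F_{-1}^{(1)}$ by the generic $3\times12$ matrix. The image of $F'$ lies in the image of this matrix, by the first fundamental theorem for $\operatorname{SL}(\bB)$. So $H^1(Z,\cO(-1))$ is its cokernel. By the Buchsbaum--Rim complex, $\Tor_3$ of this cokernel lies in degree $9$. Together with the bound on $F_1^{(1)}$, this shows that $\Tor_1(N,\CC)$ lives in degrees at most $9$.

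Finally, let $0\to\ell\to\bC\to Q\to0$ be the tautological sequence on $\PP^3$. Replacing $\bC$ by $Q$ in the definition of $N$ gives an acyclic sheaf with global sections $N/N^+$. As $Q$ has rank $3$, the complex $F^{(1)}_\bullet$ now has only two terms. They are multiples of $S_{332}Q$ and $S_{333}Q$, in degrees $8$ and $9$.

Tensor with the Koszul complex of $\bA\otimes\bB\otimes\ell$. By Bott's theorem, $S_{332}Q\otimes\ell^j$ has higher cohomology only for $j=4$, in $H^1$, and for $j\ge7$, in $H^3$. For $S_{333}Q\otimes\ell^j$ only the second case occurs. These groups contribute to $\Tor_i$ with $i\ge3$. So $\Tor_2(N/N^+,\CC)$ lies in degree $10$. Therefore $\Tor_1(N^+,\CC)$ lives in degrees at most $10$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{main2} and Corollary~\ref{cor1}}
\begin{proof}[Proof of Theorem~\ref{main2}]
By inheritance \cite{LM,LW}, it suffices to treat $X_{3,4,4}$. Let $f\in I$ have degree $d$ and types $\mu,\nu$. If $\mu_4=0$ or $\nu_4=0$, then $f$ is generated by sextics and nonics, by \S\ref{small}. By Propositions~\ref{long} and~\ref{short} and the symmetry between $B$ and $C$, two cases remain:
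\[
\mu=\nu=(2,2,2,2),\qquad\text{or}\qquad \mu_4=\nu_4=1\ \text{ and }\ d\le6.
\]

On $\cP$, the covector $df(\cdot\otimes b_i\otimes c_j)$ is zero for $i=j$, and vanishes at $a_i,a_j$ otherwise. Hence
\[
df(\cdot\otimes b_1\otimes c_2)=\theta_f\,\det(a_1,a_2,\cdot)
\]
for a polynomial $\theta_f$, symmetric under $(34)$ and divisible by $(\det b)^{\mu_4}(\det c)^{\nu_4}$. The map $f\mapsto\theta_f$ is $S$-linear. If $\theta_f=0$, then $f\in\mm I$ by Euler's formula.

In each monomial of $\theta_f$, the degree in $b_1$ exceeds the degree in $c_1$ by one. For $\mu=\nu=(2,2,2,2)$ both degrees would be $2$. So $\theta_f=0$ in the first case.

In the second case write $\theta_f=G\det b\det c$. Recall that $I_{\le4}=0$ \cite{LM}. For $d=5$, the function $G$ is multilinear in $b_1,c_2,a_3,a_4$ and symmetric in $a_3,a_4$. Such functions form an irreducible module, so all of them come from $M_5$.

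For $d=6$, we have $G=G_1+\dots+G_4$, where $G_i$ has one more degree in each of $a_i,b_i,c_i$. The elements of $V^*M_5$ give all functions
\[
\sum_i\Psi(b_1,c_2,a_3,a_4;\,a_i\otimes b_i\otimes c_i),
\]
with $\Psi$ multilinear and symmetric in its third and fourth arguments. A tensor symmetric in two positions and skew in an overlapping pair is zero. So the map from $\Psi$ to the term $i=3$ is injective, and it is bijective by dimension.

After subtracting an element of $V^*M_5$, we may thus assume $G_3=G_4=0$. Integrality of $df$ gives $v_{13}(G)\ge-1$. So the double pole of $G_1$ vanishes, which means that $G_1$ is skew in $a_1,a_3$. It is also symmetric in $a_3,a_4$, so $G_1=0$. Likewise $G_2=0$. Hence $f\in\mm I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
If one of the partitions has at most three rows, the module is inherited from $X_{3,4,4}$, up to permutation, and Theorem~\ref{main2} applies. By Theorem~\ref{main1}, the minimal resolution of $\CC[X_{4,4,4}]$ is self-dual of length $24$ and ends in $S(-48)$. Since $I_{\le4}=0$, its $23$rd term is generated in degrees at least $27$. So its first term is generated in degrees at most $21$.
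\end{proof}

\appendix
\section{Proof of Proposition~\ref{estimate}}\label{app}

Extend log discrepancies homogeneously to multiples of divisorial valuations, with value $0$ at the trivial valuation. Let $z_1,\dots,z_r$ be a transcendence basis of an extension $F/F_0$ of function fields, and let $\Omega_0$ be a top form of $F_0$. For a divisorial valuation $w$ of $F$, we have
\begin{equation}\label{basic}
\ld_{\Omega_0\wedge dz}(w)\ge\ld_{\Omega_0}(w|_{F_0})+w(\Theta(z))
\end{equation}
in two situations: when $\Theta=z_1\cdots z_r$, and when the $z_i$ are integral and $\Theta\in\CC[z]$ defines a log canonical hypersurface. To see this, realize $w|_{F_0}$ by a divisor on a smooth model and take the product of the two log canonical pairs.

A homogeneous polynomial with a squarefree initial monomial is log canonical, by semicontinuity. If $z$ lies in a lattice defined over $F_0$, then \eqref{basic} holds with the valuation of its determinant in place of $w(\Theta)$.

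Adjoining a variable $s$ with the Gauss valuation, and wedging with $ds$, does not change log discrepancies. Using $ds/s$ and the element $ts$, we may assume that $F_0$ contains a uniformizer.

\subsection{Reduction to concise centers}
Multiply $a',b',c'$ by generic invertible matrices, with the Gauss valuation. Then $T'$ and the entries of $G$ are independent. Let $v'$ be the induced valuation on the field of the ordered decomposition of $T'$.

The wedge product of $\Omega$ with the invariant forms of the three new copies of $\GL_4$ equals
\[
\pm(\det a')^{\dim A-4}\,\Omega(T')\wedge dG.
\]
So \eqref{basic} gives
\[
\ld(v)\ge\ld(v')+l_a+l_b+l_c.
\]
Here $l_z$ is the largest valuation of a log canonical polynomial in the entries of $G_z$, in any basis over the valuation ring of $v'$.

Use a basis adapted to the flag of an ordering $(i,j,k,h)$ of the columns of $z'$. The product of the leading principal minors has a squarefree antidiagonal initial monomial. Therefore
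\begin{equation}\label{flag}
l_z\ge g_z(i)+g_z(ij)+g_z(ijk)+g_z,\qquad g_z(i)\le g_z(ij)\le g_z(ijk)\le g_z,
\end{equation}
with $g_a$ omitted if $\dim A=3$.

By \eqref{single}, the difference $\eps_0(v)-\eps_0(v')+g_b(1)-g_b-g_c$ is the sum of
\[
\tfrac12g_a+\tfrac34\bigl(g_a(123)+g_a(124)\bigr)
\quad\text{and}\quad
g_b(1)+\sum_{z=b,c}\bigl(\tfrac12g_z+\tfrac14g_z(123)+\tfrac14g_z(124)\bigr).
\]
By \eqref{flag}, these are at most $l_a$ and $\frac12(l_b+l_c)$. Similarly, $\eps(v)-\eps(v')+g_c(12)-g_b-2g_c$ is the sum of
\[
\tfrac13\sum_{i=1,2}\bigl(g_a(i3)+g_a(i4)+g_a(i34)\bigr),\quad
\tfrac23\bigl(g_b+g_b(123)+g_b(124)\bigr),\quad
\tfrac13g_c+\tfrac53g_c(12).
\]
These are at most $l_a$, $l_b$ and $\frac56l_c$.

If $v'$ is trivial, the columns of $z'$ are themselves an allowed basis. Products of adjacent minors then give
\[
l_z\ge g_z+g_z(123)+g_z(124),\qquad l_a\ge2g_a(13)+2g_a(24),
\]
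and their permutations. So both sums are at most $\frac56\ld(v)$. As $\ld(v)>0$, the proposition follows in this case.

It remains to prove, for a valuation with concise center in $X_{4,4,4}$, that
\begin{equation}\label{goal}
\eps_0<\ld+\delta(\Lambda_c),\qquad\eps<\ld,\qquad\text{where }\ \delta(\Lambda)=|12|_\Lambda-|1|_\Lambda-|2|_\Lambda.
\end{equation}

\subsection{The quartic order}
By \eqref{slice}, we can name the three matrices $p,m,m^*$ so that, in general coordinates, the first slice along $p$ is invertible over $\oo$. Normalize the first rows of $p$ and $m$ to be $1=(1,1,1,1)$. That slice is $Q=m(m^*)^t$, and
\begin{equation}\label{form}
\Omega=\pm\,dp\wedge dm\wedge dQ/(\det m)^4.
\end{equation}
The lattices of $m,m^*$ are dual lattices $M,M^*$. The lattice of $p$ is the ring $O=(MM^*)^*=\{\xi:\xi M\subset M\}$.

Write $|J|=|J|_O$, $D=|1234|$ and $e_i=|i|_{O^*}$. Each $\Lambda\in\{O,M,M^*\}$ has $\Lambda\Lambda^*=O^*$, and $|J|_{\Lambda^*}=|J^c|_\Lambda-|1234|_\Lambda$. Hence
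\[
|\hat\imath|_\Lambda+|i|_\Lambda=|1234|_\Lambda+e_i,\qquad
\sum_\Lambda|i|_\Lambda=e_i,\qquad\sum_\Lambda|1234|_\Lambda=D.
\]
We also have $0\le\delta(\Lambda)\le|12|$ and $|123|_\Lambda+|124|_\Lambda\le|1234|_\Lambda+|12|_\Lambda$.

Let $\sum^\times$ denote summation over the pairs $13,14,23,24$. Put $\Phi(\Lambda)=\sum^\times|ij|_\Lambda-2|1234|_\Lambda$, so that $\Phi(\Lambda)=\Phi(\Lambda^*)$. Substitution gives
\begin{gather}
\eps_0=2D+e_3+e_4=|123|+|124|,\label{e0}\\
\eps\le\tfrac73D+e_1+e_2+\tfrac13\Phi(\Lambda_a)+\tfrac23\bigl(\delta(\Lambda_b)+\delta(\Lambda_c)\bigr).\label{e1}
\end{gather}

The module $\bar M=M/tM$ is faithful over the $4$-dimensional algebra $O/tO$. We claim that either $\bar M$ or its dual is cyclic, or else $\bar M$ is local with radical equal to its $2$-dimensional socle.

To check this, pass to an algebraically closed residue field. A commutative algebra of $j\times j$ matrices has dimension at most $j$ for $j\le3$. So each local factor of $O/tO$ has the same dimension as its module. If that dimension exceeds $1$, the module has no simple summand, so its socle lies in its radical. Failure of both cyclicity conditions then forces length $4$ and the stated shape. Local modules of length at most $2$ satisfy both conditions, which proves the claim.

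\subsection{The cyclic case}
Exchanging $m$ and $m^*$ if necessary, we have $M=O$. Let $x,y$ be two general rows of $p$, shifted so that $x_4=y_4=0$.

If $O/tO$ has embedding dimension $3$, then $J=\{\xi\in O:\xi_4=0\}$ satisfies $J^2\subset tJ$, so $\oo+J/t$ is again a ring. Repeating this, we get $O=\oo+t^k\oo[x/t^k,y/t^k]$ for some $k\ge0$.

In \eqref{form}, the remaining row of $p$ and the three variable rows of $m$ each contribute at least $D$. This cancels the denominator. So $\ld\ge v(\Theta)$ for every log canonical polynomial $\Theta(x,y)$. We use two kinds:
\begin{enumerate}
\item[(i)] the product of the differences $x_i-x_j$ along one spanning tree on $\{1,2,3,4\}$ and the differences $y_i-y_j$ along another;
\item[(ii)] $(x_1-x_2)(x_1y_3-x_3y_1)(x_3y_2-x_2y_3)y_2$, whose initial monomial is squarefree for a lexicographic order beginning $y_1>y_3>x_1$.
\end{enumerate}
From (ii) we get $\ld\ge|134|+|234|+|12|+|24|$, and all permutations of this inequality.

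By \eqref{e0}, it follows that $\eps_0\le\ld$, strictly if some $|ij|$ other than $|12|$ is positive. If only $|12|$ is positive, then $O^*\simeq O$ and $\delta(\Lambda_c)=|12|>0$. If all $|ij|$ vanish, then $\eps_0=\eps=0<\ld$.

Put $s=\sum^\times|ij|$. Using $\Phi(\Lambda_a)=s-2D$ and $|134|+|234|\le D+|34|$ in \eqref{e1}, we find
\[
\eps\le\tfrac23\bigl(|134|+|234|\bigr)+\tfrac43|12|+\tfrac13|34|+\tfrac13s.
\]
Averaging the inequalities from (ii), and separately those from (i), gives
\[
\ld\ge|134|+|234|+|12|+\tfrac14s,\qquad\ld\ge2|12|+|34|+\tfrac34s.
\]
So $\ld\ge\eps+s/12$. If $s=0$, then $\eps\le\frac43|12|+\frac53|34|$, while (i) gives $\ld\ge2|12|+2|34|$. This proves \eqref{goal} in the cyclic case.

\subsection{The non-cyclic case}
Here $O/tO$ acts by scalars and by a $3$-dimensional space of maps from the top of $\bar M$ to its socle. So a general vector generates a submodule of length $3$. If $x$ is the second row of $m$, then $M=O+\oo x$, and $M/O\simeq\oo/t^k$ with $k>0$.

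The element $t^kx$ lies in $O\setminus tO$ and kills $1\in\bar M$. So it sends $x$ to a nonzero element of the socle. Choose $\zeta_1\in O$ congruent to $t^kx^2$ modulo $\oo x$, and $\zeta_2\in O$ such that $1,x,t^kx^2,\zeta_2$ is a basis of $M$.

Put $\zeta=\zeta_2+s\zeta_1$, with $s$ a new Gauss variable. Let $x_0\in\oo$ be the coefficient of $\zeta$ in $x\zeta$. Then $(x-x_0)\zeta$ is a quadratic polynomial in $x$ over $\oo$. Dividing by $x-x_0$ shows that, for some $\beta$,
\[
M=\bigl\langle\,1,\ x,\ t^kx^2,\ t^\beta/(x-x_0)\,\bigr\rangle.
\]
Put
\[
h_i=v(x_i-x_0),\qquad d_{ij}=v(x_i-x_j),\qquad d^\times=\textstyle\sum^\times d_{ij},\qquad r=k+\sum_i h_i-\beta.
\]
A Vandermonde determinant gives $|1234|_M=D-k$ with $D=3k-r+\sum_{i<j}d_{ij}$.

The derivative $\partial x_0/\partial s$ is the coefficient of $\zeta$ in $t^kx^3$, which has valuation $r$. Apply \eqref{basic} to $\Omega\wedge dx_0$ over $\CC(x_0,\dots,x_4)$. The last two rows of $m$ contribute $2(D-k)$, the rows of $p$ contribute $3D$, and the denominator removes $4(D-k)$. Hence
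\begin{equation}\label{lower}
\ld\ge D+2k-r+\tau,
\end{equation}
where $\tau$ is the sum of the valuations of differences along any spanning tree on $x_0,\dots,x_4$.

Let $\pi_i=t^k\prod_{j\ne i}(x_i-x_j)$, with $1\le i,j\le4$. By Lagrange interpolation, $M^*$ contains the vectors $((x_i-x_0)/\pi_i)_i$ and $(t^r/\pi_i)_i$. Therefore
\[
e_i=|i|_{M^*}\le h_i-k-\sum_{j\ne i}d_{ij},\qquad|12|_{M^*}\le r-2k-d_{12}-d^\times.
\]
Also $|ij|_M\le d_{ij}$ and $|ij|\le k+d_{ij}$. A general element of $M^*$ generates a sublattice whose determinant has valuation $D+\sum e_i$. So $D+\sum e_i\ge k-D$, which yields
\begin{equation}\label{r}
2r\le k+\textstyle\sum_i h_i.
\end{equation}

Now \eqref{e0} gives $\eps_0\le D+k-r+h_3+h_4+d_{12}$. This is less than $\ld$, by \eqref{lower}.

For $\eps$, the symmetry between $m$ and $m^*$ lets us assume that $\Lambda_a$ is $O$ or $M$. In both cases \eqref{e1} gives
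\[
\eps\le\tfrac53D+\tfrac13(e_1+e_2)-\tfrac13d^\times+\tfrac23r
\le D+\tfrac43k+\tfrac13(h_1+h_2)+\tfrac23d_{34}.
\]
Take $\tau=h_1+h_2+\max(h_3,h_4)+d_{34}$. Then \eqref{lower} and \eqref{r} give
\[
\ld\ge D+\tfrac32k+\tfrac12(h_1+h_2)+d_{34}>\eps.
\]
This proves \eqref{goal}, and with it Proposition~\ref{estimate}.\qed

\end{document}
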